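\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6.6in, 9in}]{geometry}

\theoremstyle{plain}
\newtheorem{thmy}{Theorem}
\renewcommand{\thethmy}{\Alph{thmy}}
\newtheorem{cormy}[thmy]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ddb}{i\partial\overline{\partial}}

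\begin{document}

\title[Annihilation operators and nef tangent bundles]{Annihilation operators, Stein canonical extensions and nef tangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we ask which compact K\"ahler manifolds carry enough states on which the annihilation operators grow at most exponentially. Such states are the entire functions of exponential type on the canonical extension, a twisted cotangent bundle. Greb--Wong asked, and H\"oring--Peternell conjectured, that holomorphic convexity of the canonical extension forces the tangent bundle to be nef. We prove this in every dimension, without projectivity, for convexity with respect to functions of exponential type. The converse holds for all the manifolds predicted by the Campana--Peternell conjecture, so the growth condition excludes none of the expected examples. As an application, the states of each finite level form a holomorphic bundle over the Picard variety, whose rank is given by the Hirzebruch--Riemann--Roch theorem. The proof rests on a second variation of extremal analytic discs in a direction supplied by the holomorphic symplectic form. The conjecture with no growth condition is not settled here.
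\end{abstract}

\maketitle

\section{\textbf{Introduction and Statement of the results}}

Let $(N,\omega)$ be a compact connected K\"ahler manifold of dimension $n$ with holomorphic tangent bundle $T$. For a holomorphic line bundle $L$ on $N$, Chang, Cheng and Tsai \cite{CCT25} consider annihilation operators $A_q$ which take smooth sections of $L$ to sections of $L\otimes(\odot^qT)$. When $N$ is an Abelian variety or $\PP^n$ and $L$ is positive, they show that $A_q$ identifies the $q$-th eigenspace of the Bochner--Kodaira Laplacian with $H^0(N,L\otimes(\odot^qT))$. They ask about Hermitian symmetric spaces of compact type and rational homogeneous spaces, and they point out that the picture changes in negative curvature. All the spaces on the positive side of this list have nef tangent bundle. In this paper we show that nefness is forced as soon as $N$ has enough states that behave well under the $A_q$. The main result is Theorem \ref{TeoA}. Corollary \ref{TeoB} gives its consequence for spectral bundles, and Theorem \ref{TeoC} is a converse.

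The problem belongs to the theory of the \emph{canonical extension} $Z$ of $N$ studied by Greb and Wong \cite{GW20}. This is the affine bundle over $N$ defined by $[\omega]\in H^1(N,T^*)$. It has no compact subvariety of positive dimension \cite[Proposition 2.7]{GW20}, so it is Stein exactly when it is holomorphically convex. Greb and Wong asked whether this property implies that $T$ is nef. H\"oring and Peternell \cite[Conjecture 1.1]{HP24} conjectured that the two are equivalent.

To state the results we fix some notation. Write $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k=\ddb\phi$ locally. As a smooth manifold $Z$ is the cotangent bundle $\pi:T^*\to N$. At a covector $\xi=\xi_jdz^j$ its holomorphic coordinates are
\begin{equation}\label{coord}
z^j,\qquad p_j=\xi_j+\frac{\partial\phi}{\partial z^j}.
\end{equation}
For a smooth section $s$ of any holomorphic vector bundle put $Ds=g^{j\bar k}\,\partial_{\bar k}s\otimes\partial/\partial z^j$. The annihilation operators of \cite{CCT25} are $A_q=(-D)^q$, and their values are symmetric tensors. To a smooth section $s$ of $L$ we attach the generating series
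\begin{equation}\label{series}
\hat s(\xi)=\sum_{q\ge0}\frac{(-1)^q}{q!}\,\langle A_qs,\xi^{\otimes q}\rangle .
\end{equation}
The map $s\mapsto\hat s$ identifies the smooth functions on $N$ satisfying
\begin{equation}\label{growth}
\sup_N|A_qs|\le C^{q+1}\quad\text{for some $C$ and all $q\geq 0$}
\end{equation}
with the algebra of \emph{entire functions of exponential type} (Lemma \ref{L-series}),
\[
\cE=\{F\in\cO(Z)\ :\ |F(\xi)|\le Ce^{C|\xi|}\text{ for some }C\}.
\]
We call $Z$ \emph{$\cE$-convex} if on every sequence with $|\xi_\nu|\to\infty$ some $F\in\cE$ is unbounded. This depends only on the class $[\omega]$. It holds on tori and on $\PP^n$, where eigenfunctions of the Laplacian suffice (Example \ref{Ex}). It also holds whenever $Z$ is an affine variety, but it does not require $Z$ to carry any nonconstant algebraic function. Recall that $T$ is nef (resp. big) if $\cO(1)$ is nef (resp. big) on the bundle $\PP(T)$ of lines in $T^*$.

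\begin{thmy}\label{TeoA}
Let $(N,\omega)$ be a compact K\"ahler manifold.

$i)$ If $Z$ is $\cE$-convex, then $T$ is nef.

\noindent More precisely, the following holds.

$ii)$ Suppose that $Z$ is Stein and that $T$ is not nef. Then there are a constant $K$ and a sequence $\xi_\nu\in Z$ with $|\xi_\nu|\to\infty$, such that $\sup_\nu u(\xi_\nu)\le K$ for every plurisubharmonic function $u$ on $Z$ with $u(\xi)\le1+|\xi|$.

\noindent In particular, $T$ is nef if $Z$ has a strictly plurisubharmonic exhaustion of at most linear growth.
\end{thmy}

For a line bundle $L$ let $\cN_q(L)=\ker A_{q+1}$ be the space of states of level at most $q$, with $\cN_{-1}(L)=0$. These are the nearly holomorphic sections of Shimura \cite{Shi86}; see also \cite{EP96}, \cite{Sch13}. On Abelian varieties and on $\PP^n$, the space $\cN_q(L)$ is the sum of the first $q+1$ eigenspaces by \cite{CCT25}. In general it need not be invariant under the Laplacian.

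\begin{cormy}\label{TeoB}
Suppose that $Z$ is $\cE$-convex.

$i)$ A finite \'etale cover of $N$ is a smooth fibration over a torus, whose fibres are Fano manifolds with nef tangent bundle.

$ii)$ For every ample $L$ and every $q\ge0$, the operator $A_q$ induces an isomorphism
\[
\cN_q(L)/\cN_{q-1}(L)\cong H^0(N,L\otimes(\odot^qT)).
\]
These spaces have dimension $\int_N\mathrm{td}(T)\,\mathrm{ch}(L\otimes(\odot^qT))$. As $\eta$ runs over $\mathrm{Pic}^0(N)$, the spaces $\cN_q(L\otimes\eta)/\cN_{q-1}(L\otimes\eta)$ form a holomorphic vector bundle.
\end{cormy}

We turn to the converse. If $T$ is nef, then by the structure theorem of Demailly--Peternell--Schneider \cite{DPS94} and Cao (see \cite[Section 2]{Mul22}), a finite \'etale cover of $N$ has the form
\begin{equation}\label{flat}
(\C^m\times F)/\Lambda,\qquad \lambda\cdot(w,y)=(w+\lambda,\rho(\lambda)y).
\end{equation}
Here $\Lambda\subset\C^m$ is a lattice, $F$ is a Fano manifold with nef tangent bundle $T_F$, and $\rho:\Lambda\to\mathrm{Aut}(F)$ is a homomorphism. Campana and Peternell \cite{CP91} conjecture that $F$ is rational homogeneous, in which case $T_F$ is big (see \cite{GW20}). M\"uller \cite{Mul22} proved that $Z$ is Stein when $T_F$ is big. We add the growth estimate to his result.

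\begin{thmy}\label{TeoC}
Suppose that $T$ is nef, and that in \eqref{flat} either $T_F$ is big or $F$ is a point. Then for every K\"ahler class, finitely many functions in $\cE$ define a proper map from $Z$ to a Euclidean space.
\end{thmy}

\begin{cormy}\label{TeoD}
For a compact K\"ahler manifold of dimension $n\le5$ the following are equivalent:

$i)$ $T$ is nef;

$ii)$ $Z$ is $\cE$-convex for some K\"ahler class;

$iii)$ $Z$ is $\cE$-convex for every K\"ahler class.

\noindent The same holds for any $n$ such that the Campana--Peternell conjecture is true in dimensions at most $n$.
\end{cormy}

The preprint \cite{OAI26} on the Campana--Peternell conjecture would add the case $n=6$.

Let us compare Theorem \ref{TeoA} with earlier work. H\"oring and Peternell \cite{HP24} showed that $T$ is pseudoeffective if $Z$ is Stein. Surfaces and threefolds are studied in \cite{HP24}, \cite{HP22} and \cite{Mul22}. In these works nefness is reached only in low dimensions, by way of classification. Sufficient conditions for Steinness are given in \cite{GW20}, \cite{Mul22} and \cite{Tak26}. Theorem \ref{TeoA} has no analogue for general affine bundles: by \cite[Proposition 1.4]{HP24} and the example proving it, there is an affine bundle over $\PP^1$, modelled on the dual of $\cO(2)\oplus\cO(-1)$, whose total space is an affine variety. A proof must therefore use something special to cotangent bundles. We use the holomorphic symplectic form of $Z$.

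The idea is as follows. If $T$ is not nef, there are analytic discs in $Z$ whose centre is much farther from the zero section than their boundary. The boundary itself is very far out, so this does not yet contradict convexity. We want to shrink such a disc along the fibres, but the Euler field of $Z$ is not holomorphic. However, along a disc that is critical for a suitable functional, the first variation gives a holomorphic covector field. The symplectic form turns it into a holomorphic vector field close to the Euler field. The second variation in this direction shows that a minimizing disc lies at a bounded scale.

The disc functionals we use are those of Poletsky \cite{Pol91} and Rosay \cite{Ros03}, in the form due to Magn\'usson \cite{Mag11}. That an extremal disc carries a holomorphic covector field goes back to Lempert \cite{Lem81}. Discs in $Z$ appear in the work of Semmes \cite{Sem92} and Donaldson \cite{Don02} on the Monge--Amp\`ere equation. We were also guided by the use of twistor deformations to study the K\"ahler cone of a compact hyperk\"ahler manifold \cite{Huy99}.

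We do not prove the conjecture of H\"oring and Peternell for exhaustions of arbitrary growth. Remark \ref{R-growth} shows where linear growth is used. Removing this condition, and proving Theorem \ref{TeoC} without bigness, remain open.

The rest of the paper is arranged as follows. Section \ref{Sec2} relates the annihilation operators to $Z$ and gives the pointwise estimates. Section \ref{Sec3} contains the variation formulas for discs. Theorem \ref{TeoA} and Corollary \ref{TeoB} are proved in Section \ref{Sec4}, and Theorem \ref{TeoC} and Corollary \ref{TeoD} in Section \ref{Sec5}. The Appendix proves the variational principle that we need.

\section{\textbf{Annihilation operators and the canonical extension}}\label{Sec2}

If $\phi$ is replaced by $\phi+h+\bar h$ with $h$ holomorphic, then $p$ in \eqref{coord} is replaced by $p+\partial h$. So $Z$ is a holomorphic affine bundle modelled on $T^*$, and $\sigma=dp_j\wedge dz^j$ is a global holomorphic symplectic form. The construction applies to any closed real $(1,1)$-form. Replacing $\omega$ by $\omega+\ddb u$ leaves $(z,p)$ unchanged and replaces $\xi$ by $\xi-\partial u$. Hence $Z$ and $\cE$ depend only on $[\omega]$.

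\begin{notation}\label{N-2}
On $Z$ we write $\omega$ for $\pi^*\omega$ and put
\[
R=(1+|\xi|^2)^{1/2},\qquad x=\log R,\qquad \theta=\xi_j\,dz^j .
\]
For a $(1,0)$-covector $\beta$ let $\beta^\sharp$ be the $(1,0)$-vector with $\sigma(\beta^\sharp,\cdot)=\beta$. Set
\[
Y=\theta^\sharp=\xi_j\frac{\partial}{\partial p_j},\qquad X=(\partial x)^\sharp .
\]
For a $(1,0)$-vector $v$ we write $|v|_\omega^2=g_{j\bar k}\,dz^j(v)\overline{dz^k(v)}$. The Levi form of a function $u$ is $\cL u(v)=\sum u_{a\bar b}v^a\overline{v^b}$. Finally, $\cP_q$ denotes the holomorphic vector bundle on $N$ of polynomials of degree at most $q$ on the fibres of $Z$.
\end{notation}

Taking the leading term gives exact sequences
\begin{equation}\label{Pq}
0\to\cP_{q-1}\to\cP_q\to\odot^qT\to0 .
\end{equation}
Part $i)$ of the next lemma is the known description of nearly holomorphic sections (cf. \cite{EP96}, \cite{Sch13}).

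\begin{lemma}\label{L-series}
The map $s\mapsto\hat s$ of \eqref{series} is a bijection

$i)$ from $\cN_q(L)$ onto $H^0(N,L\otimes\cP_q)$;

$ii)$ from the smooth functions satisfying \eqref{growth} onto $\cE$.
\end{lemma}

\begin{proof}
We work in a local holomorphic frame of $L$. Let $F(z,p)$ be holomorphic and let $s=F(z,\partial\phi)$ be its restriction to $\xi=0$. By the chain rule the components of $D^qs$ are the $q$-th derivatives of $F$ in $p$ at $\xi=0$. Thus $\hat s$ is the Taylor series of $F$ along the fibres. If $F$ has degree at most $q$, then $A_{q+1}s=0$. If $F\in\cE$, the Cauchy estimates on balls of radius $q$ give \eqref{growth}.

Conversely let $s$ be smooth, let $s^{j_1\dots j_q}$ be the components of the symmetric tensor $D^qs$, and let $F_m$ be the sum of the terms of \eqref{series} with $q\le m$. It is holomorphic in $p$. In the coordinates $(z,p)$ we have $\partial_{\bar k}s^{j_1\dots j_q}=g_{j\bar k}s^{jj_1\dots j_q}$ and $\partial_{\bar k}\xi_j=-g_{j\bar k}$. So the sum for $\partial_{\bar k}F_m$ telescopes:
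\[
\partial_{\bar k}F_m=\frac1{m!}\,g_{j\bar k}\,s^{jj_1\dots j_m}\xi_{j_1}\cdots\xi_{j_m}.
\]
This vanishes if $A_{m+1}s=0$. Under \eqref{growth} it tends to zero locally uniformly, while $F_m\to\hat s$ and $|\hat s|\le Ce^{C|\xi|}$. Hence $\hat s\in\cE$.
\end{proof}

\begin{example}\label{Ex}
On a torus $\C^n/\Lambda$ take $\phi=|z|^2$. The characters $s=e^{a\cdot z-\bar a\cdot\bar z}$ are eigenfunctions of the Laplacian, and $A_qs=s\,\bar a^{\otimes n'}$ with $n'=q$; that is, they are coherent states. We have $\hat s=s\,e^{-\bar a\cdot\xi}$, and finitely many such functions give a proper map. On $\PP^n$ the functions $z_j\bar z_k/|z|^2$ in homogeneous coordinates are killed by $A_2$. Their images under $A_1$ span $T$ at every point, so they too give a proper map. On a curve of genus at least two, $Z$ has no nonconstant holomorphic function \cite{GW20}.
\end{example}

The next lemma says that, far from the zero section, $x$ is almost harmonic in each direction $Y-\lambda X$.

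\begin{lemma}\label{L-est}
There is a constant $C_0$, depending only on $(N,\omega)$, such that for every $\lambda\ge0$ the vector $V=Y-\lambda X$ satisfies at each point of $Z$

$i)$ $\partial x(V)=\frac12(1-R^{-2})$,

$ii)$ $|V|_\omega^2\le\lambda^2R^{-2}$,

$iii)$ $|\cL x(V)|\le C_0(1+\lambda^2)R^{-2}$.
\end{lemma}

\begin{proof}
Choose coordinates centred at the base point and a potential with $\phi=|z|^2+O(|z|^4)$. Then
\[
|\xi|^2=|p-\bar z|^2+(g^{j\bar k}-\delta^{jk})p_j\bar p_k+O(|z|^3).
\]
Put $r=|\xi|$. For a vector $v$ over $z=0$ with components $v'$ in $z$ and $v''$ in $p$, we get
\[
\partial r^2(v)=\bar\xi\cdot v''-\xi\cdot v',\qquad \cL r^2(v)=|v''|^2+|v'|^2+O(r^2|v'|^2).
\]
The last term is a curvature term, and its constant is uniform on $N$. Since $\partial x=\partial r^2/(2R^2)$, the vector $V$ has the components
\[
V'=c\,\bar\xi,\qquad V''=(1+c)\,\xi,\qquad\text{where }c=\frac{\lambda}{2R^2}.
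\]
This gives $ii)$. It also gives $\partial r^2(V)=r^2$, which is $i)$. Finally
\[
\cL x(V)=\frac{\cL r^2(V)}{2R^2}-\frac{r^4}{2R^4}
=\frac{r^2}{2R^2}\Big(R^{-2}+2c+2c^2+O(c^2r^2)\Big),
\]
and $iii)$ follows.
\end{proof}

\section{\textbf{Variation formulas for analytic discs}}\label{Sec3}

Let $\D$ be the unit disc with coordinate $\zeta$, and let $\int_\TT$ denote the mean value over the unit circle. For a holomorphic map $\gamma$ from $\D$ to $Z$ or to $T^*$, put
\[
S(\gamma)=\frac1\pi\int_\D\log\frac1{|\zeta|}\ \gamma^*\omega\ \ge0 .
\]
This depends only on $\pi\circ\gamma$. The normalization is that of Jensen's formula
\begin{equation}\label{Jensen}
\frac1\pi\int_\D\log\frac1{|\zeta|}\ \ddb u=\int_\TT u-u(0).
\end{equation}

\begin{notation}\label{N-3}
In the rest of this section $Z$ is assumed to be Stein. We embed it as a closed submanifold of $\C^\ell$ with coordinates $w_k$, and fix a holomorphic retraction $\varrho$ of a neighbourhood of $Z$ onto $Z$ \cite{DG60}. Let $\cD$ be the set of holomorphic maps $\gamma:\D\to Z$ with relatively compact image. Such a disc has radial limits in $Z$ almost everywhere. Also $S(\gamma)<\infty$, because $\omega\le C\ddb|w|^2$ on compact sets.

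A \emph{field along $\gamma$} is a bounded holomorphic map $v:\D\to\C^\ell$ with $v(\zeta)$ tangent to $Z$ at $\gamma(\zeta)$. For small $\tau\in\C$ it defines discs
\[
\gamma_\tau=\varrho(\gamma+\tau v)\in\cD,\qquad \gamma_0=\gamma,\qquad\partial_\tau\gamma_\tau|_{\tau=0}=v .
\]
\end{notation}

\begin{lemma}\label{L-var}
The function $S(\gamma_\tau)$ is smooth in $\tau$, and at $\tau=0$
\[
\partial_\tau S=\theta(v(0))-\int_\TT\theta(v),\qquad
\partial_\tau\partial_{\bar\tau}S=\int_\TT|v|_\omega^2-|v(0)|_\omega^2 .
\]
\end{lemma}

\begin{proof}
Let a dot denote $\partial_\tau$. Locally
\begin{equation}\label{thetadot}
\theta(\dot\gamma_\tau)=p_j\dot z^j-\partial_\tau(\phi\circ\gamma_\tau),
\end{equation}
and $p_j\dot z^j$ is holomorphic in $(\zeta,\tau)$. So on $\D$ we have $\partial_\tau\gamma_\tau^*\omega=-\ddb\big(\theta(\dot\gamma_\tau)\big)$. For $s<1$, formula \eqref{Jensen} gives
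\[
\partial_\tau S\big(\gamma_\tau(s\,\cdot)\big)=\theta(\dot\gamma_\tau(0))-\int_\TT\theta\big(\dot\gamma_\tau(s\,\cdot)\big).
\]
Let $s\to1$. Then $S(\gamma_\tau(s\,\cdot))$ increases to $S(\gamma_\tau)$. The integrand on the right and all its $\tau$-derivatives are uniformly bounded and converge almost everywhere. Hence $S(\gamma_\tau)$ is smooth and the formula holds for $s=1$. By \eqref{thetadot} we have $\partial_{\bar\tau}\big(\theta(\dot\gamma_\tau)\big)=-|\dot\gamma_\tau|_\omega^2$, which gives the second formula.
\end{proof}

The next lemma is where we use that $\sigma$ is holomorphic.

\begin{lemma}\label{L-dual}
Let $\gamma\in\cD$ and let $g$ be a bounded holomorphic function on $\D$. Let $\beta$ be a measurable $(1,0)$-covector field on $Z$ along $\gamma|_\TT$ with $g\beta$ bounded, and let $\beta_0$ be a $(1,0)$-covector at $\gamma(0)$. Suppose that
\[
\int_\TT g\,\beta(v)=g(0)\,\beta_0(v(0))\quad\text{for every field $v$ along $\gamma$.}
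\]
Then there is a field $W$ along $\gamma$ with $W=g\beta^\sharp$ on $\TT$ and $W(0)=g(0)\beta_0^\sharp$.
\end{lemma}

\begin{proof}
The vector fields $X_k=(dw_k)^\sharp$ are holomorphic on $Z$, and $\beta(X_k)=-dw_k(\beta^\sharp)$ by skew-symmetry. Take $v=\zeta^jX_k\circ\gamma$. For $j\ge1$ the hypothesis says that the negative Fourier coefficients of $g\,dw_k(\beta^\sharp)$ vanish. For $j=0$ it says that the mean value is $g(0)\,dw_k(\beta_0^\sharp)$. So $g\beta^\sharp$ extends to a bounded holomorphic map $W:\D\to\C^\ell$ with the stated value at $0$. The identity $d\varrho_\gamma(W)=W$ holds almost everywhere on $\TT$, hence on $\D$. Thus $W$ is tangent to $Z$.
\end{proof}

Our functionals need not attain their infimum. We perturb them by the following form of the Borwein--Preiss principle \cite{BP87}, proved in the Appendix.

\begin{lemma}\label{L-BP}
Let $\mathcal K$ be a closed bounded subset of a Hilbert space. Let $F:\mathcal K\to(-\infty,+\infty]$ be lower semicontinuous, bounded below and not identically $+\infty$. For every $\varepsilon>0$ there are $\gamma_1,\gamma_2,\ldots\in\mathcal K$ such that $F+\varepsilon\sum_{j\ge1}2^{-j}\|\cdot-\gamma_j\|^2$ attains its minimum on $\mathcal K$.
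\end{lemma}

\section{\textbf{Proofs of Theorem \ref{TeoA} and Corollary \ref{TeoB}}}\label{Sec4}

The main step brings a disc from an arbitrarily large scale $e^{t_*}$ down to a fixed scale $e^{t_0}$, while its centre stays far away.

\begin{proposition}\label{P-main}
Suppose that $Z$ is Stein. For every $\mu\ge1$ there is $t_0\ge1$, depending only on $(N,\omega)$ and $\mu$, with the following property. Let $M\ge0$, and suppose that some $\gamma_*\in\cD$ and $t_*\ge t_0$ satisfy
\begin{equation}\label{hyp}
S(\gamma_*)+\int_\TT e^{x(\gamma_*)-t_*}-\mu\big(x(\gamma_*(0))-t_*\big)\le-M-3 .
\end{equation}
Then there is $\gamma\in\cD$ with
\[
\int_\TT R(\gamma)\le(\mu+2)e^{t_0},\qquad x(\gamma(0))\ge M/\mu .
\]
\end{proposition}

\begin{proof}
The value of $t_0$ is fixed in Step 5. Under $\int_\TT$, functions on $Z$ are evaluated on the boundary values of the disc.

\medskip
\textbf{Step 1} (the functional)\textbf{:} Choose a smooth function $\Psi:\mathbb R\to\mathbb R$, bounded above, such that
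\[
\Psi(y)=\mu y\ \text{ for }y\le x(\gamma_*(0))-t_*,\qquad 0\le\Psi'\le\mu,\qquad-\mu\le\Psi''\le0 .
\]
Then $\Psi(y)\le\mu y$ for all $y$. Put $h(t)=t/t_*-e^{-t/2}$. On $\cD\times[t_0,\infty)$ define
\[
J(\gamma,t)=S(\gamma)+\int_\TT e^{x-t}-\Psi\big(x(\gamma(0))-t\big)+h(t).
\]
Its infimum $m$ is finite, and $m\le-M-2$ by \eqref{hyp}. If $J(\gamma,t)\le m+1$, then $\Psi(x(\gamma(0))-t)\ge M+t/t_*$. In that case
\begin{equation}\label{apriori}
x(\gamma(0))\ge t+M/\mu,\qquad t\le t_1:=t_*\sup\Psi .
\end{equation}

\medskip
\textbf{Step 2} (a barrier and a minimizer)\textbf{:} Let $b(y)=0$ for $y\le0$, $b(y)=y^3/(1-y)$ for $0\le y<1$, and $b(y)=+\infty$ for $y\ge1$. On $(-\infty,1)$ it is of class $C^2$, and
\begin{equation}\label{b}
\frac1{1-y}\le2(1+b),\qquad 0\le b'\le\frac4{(1-y)^2},\qquad 0\le b''\le\frac{14}{(1-y)^3}.
\end{equation}
For large $a$ put
\[
J_a=J+e^a\int_\TT b(x-a),\qquad \cD_a=\{\gamma\in\cD\ :\ x\le a+1\text{ a.e. on }\TT\}.
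\]
From now on $b,b',b''$ are evaluated at $x-a$. For a fixed $\gamma\in\cD$ the barrier vanishes when $a$ is large. Hence $\inf J_a\to m$ as $a\to\infty$.

By the maximum principle in $\C^\ell$, the discs of $\cD_a$ take their values in one compact set $K_a\subset Z$. So $\cD_a$ is a closed bounded subset of the Hardy space $H^2(\D,\C^\ell)$. By Fatou's lemma $J_a$ is lower semicontinuous on $\cD_a\times[t_0,\infty)$. It tends to $+\infty$ with $t$, uniformly in $\gamma$. Therefore Lemma \ref{L-BP} applies to $\min_tJ_a(\cdot,t)$. For $0<\varepsilon\le1$ we obtain a minimizer $(\gamma,t)$ of
\[
\widetilde J=J_a+\int_\TT Q(\zeta,\gamma(\zeta)),\qquad Q(\zeta,w)=\varepsilon\sum_{j\ge1}2^{-j}|w-\gamma_j(\zeta)|^2,\qquad\gamma_j\in\cD_a .
\]

We write $O_a(\varepsilon)$ for a quantity bounded by $C_a\varepsilon$, where $C_a$ does not depend on $\varepsilon$, the $\gamma_j$ or the minimizer. On $K_a$, the function $Q$ and its first two $w$-derivatives are $O_a(\varepsilon)$. We choose $\varepsilon=\varepsilon(a)$ so small that each of the finitely many $O_a(\varepsilon)$ terms below tends to zero as $a\to\infty$. The symbol $o(1)$ refers to this limit.

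Since $m\le J(\gamma,t)\le J_a(\gamma,t)\le\inf J_a+O_a(\varepsilon)$, the inequalities \eqref{apriori} hold for large $a$, and
\begin{equation}\label{small}
e^a\int_\TT b=o(1).
\end{equation}
At the minimizer $\partial_t\widetilde J\ge0$. As $h'\le2$, this gives
\begin{equation}\label{moment}
\int_\TT e^{x-t}\le\Psi'+h'\le\mu+2 .
\end{equation}
By \eqref{apriori} and \eqref{moment}, the proposition follows once we know that $t=t_0$ for large $a$. We suppose that $t>t_0$ along a sequence $a\to\infty$ and derive a contradiction.

\medskip
\textbf{Step 3} (the first variation)\textbf{:} Call a field $v$ along $\gamma$ \emph{admissible} if $(1+b)|v|$ is bounded on $\TT$. For such $v$ and small $\tau$ we have, on $\TT$,
\[
|x(\gamma_\tau)-x(\gamma)|\le\frac1{4(1+b)}\le\frac{a+1-x(\gamma)}2 .
\]
So $\gamma_\tau\in\cD_a$. The first and second $\tau$-derivatives of $x(\gamma_\tau)$ are $O(|v|)$ and $O(|v|^2)$ respectively. By \eqref{b}, those of $b(x(\gamma_\tau)-a)$ are bounded by a multiple of the integrable function $1+b$. Hence $\widetilde J$ is of class $C^2$ in $(\tau,t)$ along this family.

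Put
\[
\lambda=e^{x-t}+e^ab',\qquad \beta=\theta-\lambda\,\partial x-\partial Q\ \text{ on }\TT,\qquad\beta_0=\theta-\Psi'\,\partial x\ \text{ at }\gamma(0).
\]
Here and below $\Psi'$ and $\Psi''$ are evaluated at $x(\gamma(0))-t$. By Lemma \ref{L-var}, the equation $\partial_\tau\widetilde J=0$ reads
\begin{equation}\label{first}
\int_\TT\beta(v)=\beta_0(v(0))\qquad\text{for every admissible }v .
\end{equation}

Let $g$ be the outer function with $|g|=(1+b)^{-3}$ on $\TT$ and $g(0)>0$. It exists because $b$ is integrable. Since $|g|\le1$,
\[
\int_\TT|g-1|^2\le2(1-g(0))\le-2\log g(0)\le6\int_\TT b .
\]
On $\TT$ we have $e^{x-t}\le e^{a+1}$. So \eqref{small} gives
\begin{equation}\label{g}
g(0)=1+o(1),\qquad\int_\TT e^{x-t}|g-1|^2=o(1).
\end{equation}

For any field $v$ the field $gv$ is admissible. Also $(1+b)|g\beta|$ is bounded, by \eqref{b}. Thus \eqref{first} and Lemma \ref{L-dual} give an admissible field $W$ along $\gamma$ with
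\begin{equation}\label{W}
W=g\big(Y-\lambda X-(\partial Q)^\sharp\big)\ \text{ on }\TT,\qquad W(0)=g(0)\,(Y-\Psi'X).
\end{equation}

\medskip
\textbf{Step 4} (the second variation)\textbf{:} Let $\gamma_\tau$ be the family defined by $W$. Since $t>t_0$, the function $\widetilde J(\gamma_\tau,t+\operatorname{Re}\tau)$ has a local minimum at $\tau=0$. We apply $\partial_\tau\partial_{\bar\tau}$ and use Lemma \ref{L-var}. As $h''(t)/4=-e^{-t/2}/16$, we get
\begin{equation}\label{second}
\tfrac1{16}e^{-t/2}\le I_1+I_2+I_3+I_4+O_a(\varepsilon),
\end{equation}
where
\begin{align*}
I_1&=\int_\TT\big(|W|_\omega^2+\lambda\,\cL x(W)\big),\\
I_2&=\int_\TT e^{x-t}\,\big|\partial x(W)-\tfrac12\big|^2,\\
I_3&=e^a\int_\TT b''\,|\partial x(W)|^2,\\
I_4&=-|W(0)|_\omega^2-\Psi'\,\cL x(W(0))-\Psi''\,\big|\partial x(W(0))-\tfrac12\big|^2 .
\end{align*}
By \eqref{b}, both $|g|^2(1+\lambda)^2$ and $|g|^2b''$ are bounded in terms of $a$. Together with Lemma \ref{L-est} $i)$, this shows that dropping $(\partial Q)^\sharp$ from \eqref{W} changes $I_1,I_2,I_3$ by $O_a(\varepsilon)$. We drop it. Below, $C$ denotes constants depending only on $(N,\omega)$.

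Lemma \ref{L-est} gives
\[
I_1\le C\int_\TT|g|^2(\lambda+\lambda^3)R^{-2},\qquad I_3\le e^a\int_\TT|g|^2b'' .
\]
Write $\lambda=\lambda_1+\lambda_2$ with $\lambda_1=Re^{-t}$ and $\lambda_2=e^ab'$. Where $\lambda_2\ne0$ we have $R\ge e^a\geq 1$. Hence
\begin{equation}\label{cubic}
(\lambda_1+\lambda_1^3)R^{-2}\le e^{-t}+e^{-2t}\lambda_1,\qquad(\lambda_2+\lambda_2^3)R^{-2}\le e^a\big(b'+(b')^3\big).
\end{equation}
With \eqref{moment} we obtain
\[
I_1+I_3\le C\mu e^{-t}+Ce^a\int_\TT\kappa(x-a),\qquad\kappa=\frac{b'+(b')^3+b''}{(1+b)^6}.
\]

The function $\kappa$ is bounded and continuous on $(-\infty,1)$ and vanishes for $y\le0$. So for every $\delta>0$ there is $C_\delta$ with $\kappa\le\delta\,1_{\{y>0\}}+C_\delta b$. By \eqref{moment} and \eqref{apriori}, the set $\{x>a\}\subset\TT$ has measure at most $(\mu+2)e^{t_1-a}$. Using \eqref{small} we find
\[
e^a\int_\TT\kappa(x-a)\le\delta(\mu+2)e^{t_1}+o(1).
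\]
Since $\delta$ is arbitrary, $I_1+I_3\le C\mu e^{-t}+o(1)$.

By Lemma \ref{L-est} $i)$ we have $\partial x(W)-\frac12=\frac12(g-1)-\frac12gR^{-2}$, both on $\TT$ and at $0$. So \eqref{g} gives
\[
I_2\le\tfrac12\int_\TT e^{x-t}\big(|g-1|^2+R^{-4}\big)\le e^{-t}+o(1).
\]
At the centre $R\ge e^t$ by \eqref{apriori}. Lemma \ref{L-est} with $\lambda=\Psi'\in[0,\mu]$ and \eqref{g} then give
\[
I_4\le C\mu^3e^{-2t}+o(1).
\]

\medskip
\textbf{Step 5} (conclusion)\textbf{:} Inserting these estimates into \eqref{second} we reach
\[
\tfrac1{16}e^{-t/2}\le C_1\mu^3e^{-t}+o(1),
\]
where $C_1$ depends only on $(N,\omega)$. In particular it is independent of $t_0$, $M$, $t_*$ and $\gamma_*$. Fix $t_0\ge1$ with $e^{t_0/2}\ge32C_1\mu^3$. Then $e^{-t/2}=o(1)$, which contradicts $t\le t_1$. Hence $t=t_0$ for all large $a$.
\end{proof}

To produce discs satisfying \eqref{hyp} we use the following disc formula. A \emph{closed} disc is one that is holomorphic near $\overline\D$. A function $u$ is \emph{$\omega$-psh} if $u+\phi$ is plurisubharmonic for every local potential $\phi$ of $\omega$.

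\begin{theorem}[{\cite[Theorem 1.1]{Mag11}}]\label{T-Mag}
Let $\Omega$ be a connected complex manifold with a smooth closed semipositive $(1,1)$-form $\omega$, and let $\varphi$ be a continuous function on $\Omega$. Then
\[
u(\xi)=\inf\Big\{S(\eta)+\int_\TT\varphi(\eta)\ :\ \eta\text{ a closed disc in }\Omega,\ \eta(0)=\xi\Big\}
\]
is the largest $\omega$-psh minorant of $\varphi$. If there is no such minorant, then $u\equiv-\infty$.
\end{theorem}

\begin{lemma}\label{L-nonnef}
If $T$ is not nef, there is $\mu\ge1$ with the following property. For every $M\ge0$ and all sufficiently large $t_*$, some closed disc $\gamma_*$ in $Z$ satisfies \eqref{hyp}.
\end{lemma}

\begin{proof}
Let $\Omega$ be the complement of the zero section in $T^*$, with its usual complex structure. For a closed disc $\eta$ in $\Omega$ put
\[
H_\mu(\eta)=S(\eta)+\mu\int_\TT\log|\eta|-\mu\log|\eta(0)| .
\]
We claim that $H_\mu$ is unbounded below for some $\mu\ge1$.

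Suppose that $H_\mu$ is bounded below, and let $u$ be the envelope of Theorem \ref{T-Mag} for $\varphi=\mu\log|\xi|$. Then $u-\varphi$ is bounded, so $u$ is $\omega$-psh. Multiplying discs by constants shows that $u(c\xi)=u(\xi)+\mu\log|c|$. Thus $e^{2u/\mu}$ is a metric with locally bounded weights on $\cO(-1)\to\PP(T)$. The dual metric on $\cO(1)$ has curvature current at least $-\frac2\mu\omega$. By Demailly's regularization theorem \cite{Dem92}, the class of a closed positive $(1,1)$-current with zero Lelong numbers is nef. So $c_1(\cO(1))+\frac1{\pi\mu}[\omega]$ is nef. If this held for every $\mu\ge1$, then $T$ would be nef. This proves the claim.

Fix such a $\mu$, and choose $\eta$ with $H_\mu(\eta)\le-M-\mu-7$. Multiplying $\eta$ by $e^k$, where $k$ is a polynomial in $\zeta$, does not change $H_\mu(\eta)$. So we may assume that $|\log|\eta||\le1$ on $\TT$. Then
\begin{equation}\label{limit}
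S(\eta)+\int_\TT|\eta|-\mu\log|\eta(0)|\le-M-4 .
\end{equation}
An affine bundle over a disc has a holomorphic section. Hence $\pi\circ\eta$ lifts to a closed disc $\gamma'$ in $Z$. Put $\gamma_*=\gamma'+e^{t_*}\eta$. Then $S(\gamma_*)=S(\eta)$, and $e^{x(\gamma_*)-t_*}\to|\eta|$ uniformly on $\overline\D$ as $t_*\to\infty$. Thus \eqref{limit} gives \eqref{hyp} for large $t_*$.
\end{proof}

\begin{proof}
(of \textbf{Theorem \ref{TeoA}}) We first prove $ii)$. Take $\mu$ from Lemma \ref{L-nonnef} and apply Proposition \ref{P-main} with $M=\nu=1,2,\ldots$ We obtain discs $\gamma_\nu\in\cD$ with
\[
\int_\TT R(\gamma_\nu)\le(\mu+2)e^{t_0},\qquad x(\gamma_\nu(0))\ge\nu/\mu .
\]
Put $\xi_\nu=\gamma_\nu(0)$. If $u$ is plurisubharmonic and $u\le1+|\xi|\le2R$, then for $s<1$
\[
u(\xi_\nu)\le2\int_\TT R(\gamma_\nu(s\,\cdot)).
\]
Letting $s\to1$ gives $u(\xi_\nu)\le K:=2(\mu+2)e^{t_0}$ by bounded convergence.

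For $i)$, an $\cE$-convex $Z$ is holomorphically convex. It has no compact subvariety of positive dimension \cite[Proposition 2.7]{GW20}, so it is Stein. For $0\neq F\in\cE$, a small positive multiple of $\log|F|$ is at most $1+|\xi|$. If $T$ were not nef, every $F\in\cE$ would therefore be bounded on the sequence of $ii)$. This contradicts $\cE$-convexity.

The last assertion follows from $ii)$, since a manifold with a strictly plurisubharmonic exhaustion is Stein.
\end{proof}

\begin{remark}\label{R-growth}
Linear growth is used in \eqref{cubic}. The second variation contains $\lambda^3R^{-2}$, which comes from the holomorphic sectional curvature of $\omega$. The first variation in $t$ controls only the mean of $\lambda$. For a boundary cost $R^pe^{-pt}$ in place of $Re^{-t}$, the first quantity is dominated by the second only when $p\le1$. An exhaustion of arbitrary growth would require discs whose boundaries lie in a fixed compact set. Our discs have boundaries bounded only in the mean.
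\end{remark}

\begin{proof}
(of \textbf{Corollary \ref{TeoB}}) By Theorem \ref{TeoA}, $T$ is nef, and $i)$ is the main theorem of \cite{DPS94}.

For $ii)$, the anticanonical bundle of $\PP(T)$ is $\cO(n)$. Since $T$ is nef and $L$ is ample, $\cO(q+n)\otimes L$ is ample on $\PP(T)$. Kodaira's vanishing theorem gives
\[
H^i(N,L\otimes(\odot^qT))=0\qquad\text{for }i>0,\ q\ge0 .
\]
By \eqref{Pq} and induction, $H^i(N,L\otimes\cP_q)=0$ for $i>0$. So \eqref{Pq}, tensored with $L$, is exact on global sections. By Lemma \ref{L-series} $i)$ the resulting surjection is a nonzero multiple of $A_q:\cN_q(L)\to H^0(N,L\otimes(\odot^qT))$, and its kernel is $\cN_{q-1}(L)$. The dimension formula follows from the Hirzebruch--Riemann--Roch theorem.

The vanishing holds for every $L\otimes\eta$ with $\eta\in\m{Pic}^0(N)$. By Grauert's theorem, the direct image on $\mathrm{Pic}^0(N)$ of $L\otimes(\odot^qT)$ twisted by the Poincar\'e bundle is locally free with the stated fibres.
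\end{proof}

\section{\textbf{Proofs of Theorem \ref{TeoC} and Corollary \ref{TeoD}}}\label{Sec5}

The Fano case below is the argument of \cite[Theorem 1.2]{HP24}. The description of $Z$ for a flat bundle follows \cite{Mul22}. We repeat both in order to keep track of the growth.

\begin{proof}
(of \textbf{Theorem \ref{TeoC}})

\textbf{Step 1} (finite covers)\textbf{:} A finite \'etale cover of $N$ induces a finite \'etale cover $\widetilde Z\to Z$. Suppose that finitely many functions of exponential type give a proper map on $\widetilde Z$. The elementary symmetric functions of their values on the fibres of $\widetilde Z\to Z$ belong to $\cE$ and give a proper map on $Z$. So we may assume that $N$ itself has the form \eqref{flat}.

The group $\mathrm{Aut}(F)$ is linear algebraic. After passing to a sublattice, the Zariski closure $G$ of $\rho(\Lambda)$ is connected and commutative. Its exponential map is then a surjective homomorphism. Choosing logarithms on a basis of $\Lambda$, we find complex linear maps $a_1,a_2:\C^m\to\mathrm{Lie}(G)$ with
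\[
\rho(\lambda)=\exp\big(a_1(\lambda)+a_2(\bar\lambda)\big),\qquad\lambda\in\Lambda .
\]

\textbf{Step 2} (the fibre)\textbf{:} Let $d=\dim F$; this step is empty if $d=0$. Let $Z_F$ be the canonical extension of $F$ for the class $[\omega]|_F$. It is the complement of the divisor $\PP(T_F)\in|\cO(1)|$ in $\PP(\cP_1)$. By \eqref{Pq} the bundle $\cP_1$ is nef. The top self-intersections of $\cO(1)$ on $\PP(\cP_1)$ and on $\PP(T_F)$ agree, so $\cO(1)$ is nef and big on $\PP(\cP_1)$. The anticanonical bundle of $\PP(\cP_1)$ is $\cO(d+1)$. By the base point free theorem some $\cO(k)$ is globally generated.

A basis of $H^0(F,\cP_k)$ therefore defines a map $P:Z_F\to\C^{\ell}$ whose leading terms have no common zero on $\PP(T_F)$. This map is proper and has polynomial growth.

\medskip
\textbf{Step 3} (the flat bundle)\textbf{:} Choose $G$-linearized line bundles $L_1,\dots,L_r$ on $F$ whose classes span $H^2(F,\mathbb R)$. They induce line bundles on $N$. Since $H^1(F,\mathbb R)=0$, the class $[\omega]$ is a real combination of their Chern classes plus the pull-back of a class $\alpha$ on $\C^m/\Lambda$.

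By Borel's theorem $G$ has a fixed point in $F$. It gives a section of $N\to\C^m/\Lambda$ along which the induced line bundles are flat. So $\alpha$ is the restriction of $[\omega]$ to this section, and it is a K\"ahler class. We take linear coordinates in which $\alpha$ is represented by $\ddb|w|^2$, and write $a_1,a_2$ in these coordinates.

Choose smooth metrics on the induced line bundles. Then $[\omega]$ is represented by $\ddb(|w|^2+\varphi(w,y))$, where $\varphi$ is a real combination of their weights in local frames of the $L_i$. Formula \eqref{coord} for this representative gives
\[
Z=(\C^m\times\C^m\times Z_F)/\Lambda,\qquad\lambda\cdot(w,p,\eta)=(w+\lambda,\ p+\bar\lambda,\ \rho(\lambda)\eta).
\]
Here $G$ acts holomorphically on $Z_F$ through the linearizations, by maps which are affine on the fibres. In particular $P$ is equivariant for a linear representation of $G$.

Let $l_1,\dots,l_{2m}$ be the complex linear forms on $\C^{2m}$ dual to a basis of the lattice $\{(\lambda,\bar\lambda)\}$. Consider
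\[
e^{\pm2\pi i\,l_j(w,p)}\quad(1\le j\le2m),\qquad P\big(\exp(-a_1(w)-a_2(p))\,\eta\big).
\]
These are holomorphic and $\Lambda$-invariant. To estimate them we may keep $w$ in a compact fundamental domain. There $1+|\xi|$ is comparable to $1+|p|+|\eta|$, where $|\eta|$ is the norm on $Z_F$. All the functions are bounded by $Ce^{C|p|}(1+|\eta|)^k$, so they belong to $\cE$.

Suppose that they are all bounded on a subset of $Z$. Then the $\operatorname{Im}l_j$ are bounded. Their common kernel is $\{p=\bar w\}$, so $p$ is bounded. Since $P$ is proper, $\eta$ is bounded as well. Hence these functions define a proper map.
\end{proof}

\begin{proof}
(of \textbf{Corollary \ref{TeoD}}) The implication $iii)\Rightarrow ii)$ is trivial, and $ii)\Rightarrow i)$ is Theorem \ref{TeoA}. The Campana--Peternell conjecture is true in dimensions at most five (see \cite{Kan17} and the references there). Rational homogeneous manifolds have big tangent bundle. So Theorem \ref{TeoC} gives $i)\Rightarrow iii)$.
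\end{proof}

\section{\textbf{Appendix}}

\begin{proof}
(of Lemma \ref{L-BP}) Put $F_1=F$. Given $F_j$, choose $\gamma_j\in\mathcal K$ with $F_j(\gamma_j)\le\inf F_j+\varepsilon8^{-j}$, and set
\[
F_{j+1}=F_j+\varepsilon2^{-j}\|\cdot-\gamma_j\|^2 .
\]
Since $F_{j+1}(\gamma_j)=F_j(\gamma_j)$, we have
\[
\inf F_j+\varepsilon2^{-j}\|\gamma_{j+1}-\gamma_j\|^2\le F_{j+1}(\gamma_{j+1})\le F_j(\gamma_j)+\varepsilon8^{-j-1}\le\inf F_j+2\varepsilon8^{-j}.
\]
So $\|\gamma_{j+1}-\gamma_j\|\le2^{1-j}$, and $\gamma_j$ converges to some $\gamma\in\mathcal K$. As $\mathcal K$ is bounded, the series defining $F_\infty=F+\varepsilon\sum_j2^{-j}\|\cdot-\gamma_j\|^2$ converges uniformly. Thus $F_\infty$ is lower semicontinuous and $F_\infty(\gamma_j)\to\inf F_\infty$. Hence $\gamma$ is a minimizer.
\end{proof}

\end{document}
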